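\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Exa}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\title{Normality and Smooth Points of Electroid Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam's electroid varieties are the Zariski closures of the cells of planar electrical networks inside a Lagrangian Grassmannian. There is one for each matching of $2n$ points on a circle. Our main theorem says that they are normal and Cohen--Macaulay, with rational singularities. The same holds for the orthitroid varieties of the planar Ising model, and in fact the two families have analytically isomorphic singularities. We follow Fluegemann's method of studying a positroid variety near a point by affine pipe dreams, with the periodic strip replaced by a M\"obius strip. This also gives the dimension of every tangent space, and a pipe dream count for the degree of the variety of response matrices of a planar graph. Finally, we find the minimal singular matchings under deletion of chords, and so classify the smooth electroid varieties.
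\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation from positroid varieties}

The singularities of positroid varieties are well understood. Knutson, Lam and Speyer \cite{KLS} proved that these varieties are normal and Cohen--Macaulay, with rational singularities, and Billey and Weaver \cite{BW} classified the smooth ones. Fluegemann \cite{Flu} works one torus-fixed point at a time. He uses Snider's isomorphism \cite{Sni} to replace a neighborhood of the point by a space of periodic matrices, and expands the equivariant class of the variety there as a sum over affine pipe dreams. Since the torus contains dilation, the number of terms is the multiplicity. He then finds the minimal singular cases, using the fact that fixed loci of circles inherit smoothness.

Two other spaces have cell decompositions closely parallel to the positroid one. These are the compactified space of planar electrical networks, due to Lam \cite{Lam}, and the space of planar Ising models, due to Galashin and Pylyavskyy \cite{GP} (see also \cite{HW}). The Zariski closures of their cells are the \emph{electroid} and \emph{orthitroid} varieties.

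As far as we know, it has remained open whether these varieties are normal, whether they are Cohen--Macaulay, and where they are singular. The closest work known to us is by Shen, Smith and Speyer \cite{SSS}. They show that electroid varieties are reduced, irreducible, regular in codimension one and compatibly Frobenius split, and that some of them are products. (We report these results from memory, and no proof below depends on them.) Galashin and Pylyavskyy \cite[Section 9]{GP} ask how the electrical and Ising spaces are related.

The positroid results do not apply directly, because neither space is transverse to the positroid strata and the diagonal torus acts on neither. We show that near each point there is nevertheless a periodic matrix model with a torus of its own, and that it is the same model for both spaces.

\subsection{The Results}

Draw a matching $g$ of $2n$ points on a circle as $n$ chords. Let $c(g)$ be the number of crossing pairs of chords, and let $\nc(g)=\binom n2-c(g)$. A \textbf{cut} divides the $2n$ points into two arcs. We write $f\leq g$ if every cut is crossed by at most as many chords of $f$ as of $g$.

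In both the electrical and the Ising case there is a smooth complex variety $X$ of dimension $\binom n2$, each point of which has a matching as its \textbf{type} (details are in Subsection \ref{sub:varieties}). Let $X_g$ be the reduced closed subvariety of points of type $\leq g$. The electroid varieties are the $X_g$ of the electrical case. The orthitroid varieties will turn out to be connected components of the $X_g$ of the Ising case. We prove the following as Theorem \ref{thm:main}:

\begin{Thm*}[Main Theorem]
Every electroid variety and every orthitroid variety is normal and Cohen--Macaulay, and has rational singularities.
\end{Thm*}

Our main tool is the replacement for Snider's isomorphism given in Theorem \ref{thm:patch}:

\begin{Thm*}
Near a point of type $f$, the variety $X_g$ is analytically isomorphic to $S_{f,g}\times\C^{c(f)}$, where $S_{f,g}$ is an explicit affine variety of periodic matrices. It is the same variety in the electrical and Ising cases.
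\end{Thm*}

To locate the singular points, we need a definition.

\begin{Def}
If $P$ is a pair of noncrossing chords of $f$, let $f^P$ be the matching in which $P$ is replaced by the two crossing chords on the same four points. For $f\leq g$, put
\[ t(f,g):=c(f)+\#\{P \mid f^P\leq g\}. \]
\end{Def}

The next statement combines Theorems \ref{thm:tangent} and \ref{thm:mult}. M\"obius pipe dreams are defined in Section \ref{sec:pipes}.

\begin{Thm*}
The tangent space of $X_g$ at a point of type $f$ has dimension $t(f,g)$, so the point is smooth exactly when $t(f,g)=c(g)$. If no chord of $f$ has entire chords on both sides of it, then the multiplicity of the point is the number of M\"obius pipe dreams for $g$ in the shape of $f$.
\end{Thm*}

The \textbf{crossing graph} of $g$ has the chords as vertices and the crossing pairs as edges. Theorem \ref{thm:atomic} reads global smoothness from this graph:

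\begin{Thm*}
The electroid or orthitroid variety of $g$ is smooth if and only if the crossing graph of $g$ has no induced cycle of length at least four and no induced $K_4$ minus an edge.
\end{Thm*}

Several ideas besides those of \cite{Flu,Sni} are borrowed. Removing one letter of a word at a time from a patch is due to Knutson \cite{Knu}, and the way we pass rational singularities through a $\PP^1$-bundle follows Brion \cite{Bri}. The tangent space formula is modeled on that of Lakshmibai and Seshadri \cite{LS}. Symplectic orbit closures in the finite flag variety have comparable smoothness criteria \cite{Hul,McG} and pipe dreams \cite{HMP}. Pipe diagrams on a M\"obius strip appear in \cite{PP}.

\section{Background Information}

We work over $\C$, with $n\geq2$ and $N=2n$. Congruences are modulo $N$.

\subsection{Matchings}

\begin{Def}[Matching]
A \textbf{matching} is a bijection $f:\Z\to\Z$ with $i<f(i)$ and $f(f(i))=i+N$ for all $i$. Its chords are the pairs $\{i,f(i)\}$ modulo $N$, and the interval $[i,f(i)]$ is a \textbf{side} of that chord. We put
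\[h_{ab}(f):=\#\{i\geq a \mid f(i)\leq b\}.\]
\end{Def}

When $[a,b]$ is a proper arc, $h_{ab}(f)$ counts the chords inside it, and the corresponding cut is crossed by $b-a+1-2h_{ab}(f)$ chords. For all other $a,b$ the number $h_{ab}(f)$ does not depend on $f$. So $f\leq g$ means that $h_{ab}(f)\geq h_{ab}(g)$ for all $a,b$, and it is enough to test one arc of each cut. By \cite[Theorem 8.3.7]{BB} this order is the reverse of affine Bruhat order. Lam \cite{Lam} identifies it with the uncrossing order.

Fix $i$, and let $s_i$ exchange $i+mN$ and $i+1+mN$ for all $m$. If $\{i,i+1\}$ is not a chord of $g$, then $s_igs_i$ is another matching. The chords through $i$ and $i+1$ cross in exactly one of $g$ and $s_igs_i$. We call that one $g_+$ and the other $g_-$, so $c(g_+)=c(g_-)+1$. We say that $i$ is a \textbf{descent} of $g$ if $g(i)>g(i+1)$, which is the same as $g=g_-$. The only matching without descents is the \textbf{antipodal} one, $i\mapsto i+n$.

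\begin{Lem}\label{lem:lift}
Let $g$ and $k$ be matchings without the chord $\{i,i+1\}$.

(1) We have $g_-<g_+$, and $k\leq g_+\iff k_+\leq g_+\iff k_-\leq g_-$.

(2) A matching that has the same $h_{ab}$ as $k$ whenever $a\not\equiv i+1$ and $b\not\equiv i$ is $k_+$ or $k_-$.
\end{Lem}

\begin{proof}
Since $g^{-1}=g-N$, the permutations $g_+$ and $g_-$ are the shortest and longest elements of the double coset $\langle s_i\rangle g\langle s_i\rangle$. Passing to the shortest or to the longest element preserves Bruhat order, by the lifting property \cite[Proposition 2.2.7]{BB} applied on each side. This gives (1). The numbers in (2) determine, by inclusion-exclusion, the chord diagram with the points $i$ and $i+1$ merged.
\end{proof}

\subsection{Electroid and Orthitroid Varieties}\label{sub:varieties}

We treat the two cases together, using the following data:
\[
\begin{array}{llll}
\text{electrical:} & d=1, & \eta=1, & \omega(x,y)=\sum_j (x_jy_{j+1}-x_{j+1}y_j),\\[2pt]
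\text{Ising:} & d=0, & \eta=-1, & \omega(x,y)=\sum_j(-1)^jx_jy_j.
\end{array}
\]
In both cases $\omega(y,x)=-\eta\,\omega(x,y)$. Regard $\omega$ as a form on $\C^N$, with indices modulo $N$. Its radical $\Rad$ is zero in the Ising case. In the electrical case it is spanned by the indicator vectors of the odd and of the even indices.

Let $X$ be the variety of isotropic subspaces $W\subseteq\C^N$ of dimension $n+d$. It is the Lagrangian Grassmannian of $\C^N/\Rad$ in the electrical case, and two copies of an orthogonal Grassmannian in the Ising case.

Let $F$ be the space of finitely supported row vectors indexed by $\Z$, with basis $e_j$, and let $F_I$ be the subspace supported on $I$. The formulas above also define $\omega$ on $F$. Let $\sigma e_j=e_{j+N}$, and let $\bar x\in\C^N$ be given by $\bar x_j=\sum_m x_{j+mN}$. Then $\omega(\bar x,\bar y)=\sum_{m\in\Z}\omega(x,\sigma^my)$.

\begin{Def}[Type]
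For $W\in X$, let $L_W:=\{x\in F\mid \bar x\in W\}$. Let $\rho_i\in L_W$ be a vector whose support starts at $i$ and ends as early as possible. The \textbf{type} of $W$ is the function $f$ for which this support ends at $f(i)-d$.
\end{Def}

We always choose $\rho_{i+N}=\eta\sigma\rho_i$. The function $f-d$ is the bounded affine permutation of the images of the coordinate vectors in $\C^N/W$. Hence $f$ is a bijection, and $f(i)-i$ is periodic with average $d+\dim(\C^N/W)=n$ \cite{KLS}. By clearing first entries one at a time, we see that the $\rho_i$ with $i\geq a$ and $f(i)\leq b$ form a basis of $L_W\cap F_{[a,b-d]}$. Thus
\begin{equation}\label{eq:h}
h_{ab}(f)=\dim\left(L_W\cap F_{[a,b-d]}\right),
\end{equation}
which is upper semicontinuous in $W$.

For a summable vector $x\in\ell^1(\Z)$ and for $y\in F$, define
\[\langle x,y\rangle:=\sum_{m\geq0}\omega(x,\sigma^my).\]

\begin{Lem}\label{lem:pairing}
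Let $W\in X$ have type $f$.

(1) For $x,y\in L_W$ we have $\langle x,y\rangle=\langle y,\eta\sigma x\rangle$.

(2) A vector $x\in\ell^1(\Z)$ satisfies $\langle x,y\rangle=0$ for all $y\in L_W\cap F_{>b}$ if and only if $x_j=0$ for all $j>b-d$.

(3) The function $f$ is a matching.
\end{Lem}

\begin{proof}
(1) Since $\omega(\bar x,\bar y)=0$, we have
\[\langle x,y\rangle=-\sum_{m\geq1}\omega(\sigma^mx,y)=\eta\sum_{m\geq1}\omega(y,\sigma^mx).\]

(2) The ``if'' direction follows from the supports. Conversely, for $j>b$ take $y=e_j-\sigma e_j\in L_W$. The sum telescopes and gives $\omega(x,e_j)=0$. This says $x_j=0$ in the Ising case. It says $x_{j-1}=x_{j+1}$ in the electrical case, and summability finishes the proof.

(3) From the supports, $\langle\rho_i,\rho_j\rangle$ is zero for $j>f(i)$ and nonzero for $j=f(i)$. By (1) we get $\langle\rho_{f(i)},\rho_{i+N}\rangle\neq0$, so $f(f(i))\geq i+N$. The average of $f(f(i))-i$ is $N$, so equality holds for all $i$. Finally $f(i)\geq i$, and $f(i)=i$ is now impossible.
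\end{proof}

We use the following known facts. Up to orthogonal complements and signs of coordinates, the electrical $X$ is Lam's ambient variety \cite{BGKT,CGS}, and a component of the Ising $X$ is that of \cite{GP}. In each case, the totally nonnegative points of type $g$ form a nonempty semialgebraic cell of real dimension $c(g)$. Its closure is the union of the cells of all types $f\leq g$ \cite{Lam,GP}. In particular, every matching occurs as a type.

\begin{Exa}\label{exa:response}
Let $\Lambda$ be a symmetric $n\times n$ matrix with zero row sums, such as the response matrix of a network. The subspaces
\[W_\Lambda=\Big\{x \;\Big|\; x_{2k}-x_{2k-2}=\sum_l\Lambda_{kl}x_{2l-1}\text{ for all }k\Big\}\]
form an affine chart of the electrical $X$. The empty network $\Lambda=0$ has type $f_0:=\{12,34,56,\dots\}$. Rescaling the even coordinates shows that rescaling $\Lambda$ preserves the type.
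\end{Exa}

\section{M\"obius Pipe Dreams}\label{sec:pipes}

\begin{Def}
A \textbf{sorting word} for $f$ is a sequence $(i_1,\dots,i_{\nc(f)})$ such that exchanging the endpoints $i_1,i_1+1$, then $i_2,i_2+1$, and so on, turns $f$ into the antipodal matching.
\end{Def}

An exchange adds at most one crossing, so each letter must be a descent at the time it is used. Sorting words exist, since we can keep choosing descents.

Fix a sorting word for $f$. Run $N$ pipes outward through an annulus, placing one tile between positions $i_r$ and $i_r+1$ for each letter in turn. Then glue opposite points of the outer circle. This gives a M\"obius strip, which we call the \textbf{shape} of $f$. If every tile is a cross, then the pipes join the boundary points according to $f$. Each tile is then the meeting place of one noncrossing pair of chords of $f$.

\begin{Def}
A \textbf{M\"obius pipe dream} for $g$ in the shape of $f$ is a filling of the tiles with exactly $\nc(g)$ crosses, and elbows elsewhere, whose pipes join the boundary points according to $g$. Equivalently, it is a subword that is a sorting word for $g$.
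\end{Def}

Let $i$ be the first letter, so that the remaining letters give a shape of $f_+$. The pipe dreams for $g$ that begin with an elbow correspond to those for $g$ in the shape of $f_+$. Pipe dreams that begin with a cross can occur only if $i$ is a descent of $g$. In that case they correspond to those for $g_+$ in the shape of $f_+$.

\begin{Exa}\label{exa:pipes}
For $n=4$, a sorting word for $f_0$ is $(2,4,6,8,1,3)$. The matching $\{15,27,36,48\}$ has two pipe dreams, $(2)$ and $(6)$. The matching $\{14,27,36,58\}$ has four: $(2,4)$, $(2,8)$, $(4,6)$ and $(6,8)$.
\end{Exa}

\section{Electroid Varieties and Periodic Matrices}

\subsection{The Slices}

Consider the Banach algebra of $\Z\times\Z$ matrices with $M_{i+N,j+N}=M_{ij}$ and finite norm $\max_i\sum_j|M_{ij}|$. It acts on the right on $\ell^1(\Z)$, and transposition is a bounded operation on it. Let $B$ be the group of units of its upper triangular subalgebra.

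Put $M^*_{ij}:=M_{j,i+N}$. This involution comes from a glide reflection of the plane, and it satisfies $(uMv^T)^*=vM^*u^T$. So $B$ acts on $\M:=\{M\mid M^*=M\}$ by $M\mapsto uMu^T$. Define
\[K_{ab}(M):=\{x\in\ell^1(\Z)\mid x_i=0\text{ for }i<a,\ (xM)_j=0\text{ for }j>b\}.\]
We say that $M$ has \textbf{type} $g$ if $\dim K_{ab}(M)=h_{ab}(g)$ for all $a,b$. For $u,v\in B$ we have $K_{ab}(uMv^T)=K_{ab}(M)u^{-1}$, so types are $B$-invariant. The permutation matrix $\dot f\in\M$, with ones at the positions $(i,f(i))$, has type $f$.

\begin{Def}
A position $(i,j)$ is \textbf{free} for $f$ if $f(i)<j$ and $f(j)<i+N$. The \textbf{slice} $S_f$ consists of the $M\in\M$ that agree with $\dot f$ outside the free positions. We let $S_{f,g}\subseteq S_f$ be the set of matrices of type $\leq g$.
\end{Def}

A free position records two sides $[i,f(i)]$ and $[j,f(j)]$ that are disjoint on the circle. Hence $S_f$ is an affine space of dimension $\nc(f)$, with origin $\dot f$ and one coordinate $x_P$ for each noncrossing pair $P$.

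Let $T_f\subseteq B$ be the torus of diagonal matrices with $t_it_{f(i)}=1$. It acts on $S_f$, and the free position $(i,j)$ has weight $y_i+y_j$, where $y_i$ is the character $t_i$ written additively. On the circle given by $y_i\mapsto n-(f(i)-i)$ all these weights are positive. So $T_f$ \textbf{contracts} $S_f$ to its origin.

\begin{Lem}\label{lem:retract}
There is a holomorphic map $p$ from a neighborhood of $\dot f$ in $\M$ to $S_f$ such that $p(\dot f)=\dot f$ and $p(M)$ lies in the $B$-orbit of $M$. Its derivative at $\dot f$ is restriction to the free positions.
\end{Lem}

\begin{proof}
The action map $B\times S_f\to\M$ has derivative $(\xi,E)\mapsto\xi\dot f+(\xi\dot f)^*+E$ at $(1,\dot f)$. As $\xi$ runs over upper triangular matrices, $\xi\dot f$ runs over the matrices supported on $A=\{(i,j)\mid f(j)\geq i+N\}$. The glide reflection exchanges $A$ with $A'=\{(i,j)\mid f(i)\geq j\}$, and the free positions are the complement of $A\cup A'$.

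Given $H\in\M$, let $E$ be its part on the free positions. Let $\xi\dot f$ be $H$ on $A\setminus A'$ and $H/2$ on $A\cap A'$. This defines a bounded right inverse of the derivative. By the inverse function theorem in Banach spaces, the action map has a local holomorphic section with this derivative. We take $p$ to be its second component.
\end{proof}

\subsection{Patch Theorem}

\begin{Thm}\label{thm:patch}
Let $W_0\in X$ have type $f$, in either the electrical or the Ising case. Then there is a type-preserving holomorphic submersion from a neighborhood of $W_0$ to $S_f$, sending $W_0$ to $\dot f$. Consequently, for all $g\geq f$ there is an isomorphism of reduced analytic germs
\[(X_g,W_0)\cong(S_{f,g},\dot f)\times(\C^{c(f)},0).\]
\end{Thm}

We will construct a holomorphic map $\mu$ from a neighborhood of $W_0$ to $\M$ such that (1) $\mu$ preserves types, (2) $\mu(W_0)=\dot f$, and (3) the free entries of $\mu$, one for each pair $P$, have independent differentials at $W_0$. By Lemma \ref{lem:retract}, the map $p\circ\mu$ is then the required submersion. Its fibers have dimension $\binom n2-\nc(f)=c(f)$.

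\subsubsection{Part (1)}

Call a basis $(r_i)_{i\in\Z}$ of $L_W$ \textbf{triangular} if the support of $r_i$ starts at $i$ and $r_{i+N}=\eta\sigma r_i$. The $r_i$ with $i\geq a$ then span $L_W\cap F_{\geq a}$. By Lemma \ref{lem:pairing}(1), the Gram matrix $M_{ij}=\langle r_i,r_j\rangle$ satisfies $M^*=M$. Its entries vanish for $j\gg i$, and so by this symmetry also for $j\ll i$. Thus $M\in\M$.

We claim that $M$ has the same type as $W$. On summable vectors supported in $[a,\infty)$, the map $x\mapsto\hat x=\sum x_ir_i$ is injective, and $(xM)_j=\langle\hat x,r_j\rangle$. By Lemma \ref{lem:pairing}(2), we have $x\in K_{ab}(M)$ exactly when $\hat x\in F_{[a,b-d]}$. Such an $\hat x$ lies in $L_W$, because $\sum x_i\bar r_i\in W$. Every element of $L_W\cap F_{[a,b-d]}$ arises this way, so the claim follows from \eqref{eq:h}.

It remains to choose triangular bases in a family, which we do as in \cite{Sni}. Fix a complement $W'$ of $W_0$. For $W$ near $W_0$, let $q_W$ be the projection onto $W'$ along $W$. Identify $\C^N$ with $F_{[1,N]}$, so that $F=\C^N[\sigma^{\pm1}]$. Then
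\[L_W=W[\sigma^{\pm1}]\oplus(1-\sigma)W'[\sigma^{\pm1}]\]
is the image of the injective map $1-\sigma q_W$. So the vectors $r_i(W)=e_i-\sigma q_W(e_i)$, for $1\leq i\leq N$, extend to a triangular basis depending holomorphically on $W$.

Any other triangular basis of $L_{W_0}$ is obtained from $(r_i(W_0))$ by an element of $B$ which, together with its inverse, has finitely many nonzero diagonals. Applying this fixed element to the whole family, we may prescribe the basis at $W_0$. We let $\mu(W)$ be the Gram matrix of the resulting family.

\subsubsection{Part (2)}

The vectors $\rho_i$ form a triangular basis of $L_{W_0}$. Let $G$ be their Gram matrix. After one rescaling for each chord, we have $G_{i,f(i)}=1$. We know that $G_{ij}=0$ for $j>f(i)$, and hence by symmetry also for $i+N>f(j)$.

It follows that $G=u\dot f$, where $u_{ii}=1$, and $u_{ik}\neq0$ only if $[k,f(k)]\subseteq[i,f(i)]$. In particular $(u-1)^N=0$, so $v=u^{-1/2}$ is a polynomial in $u$. The equation $G^*=G$ says $u\dot f=\dot fu^T$. Hence $v\dot f=\dot fv^T$, and
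\[vGv^T=vuv\dot f=\dot f.\]
Replace $\rho_i$ by $\sum_kv_{ik}\rho_k$. Its support still starts at $i$ and ends at $f(i)-d$. We take this as the basis at $W_0$.

\subsubsection{Part (3)}

A tangent vector to $X$ at $W_0$ is a map $\phi:W_0\to\C^N/W_0$. The rule $Q(x,y)=\omega(\phi x,y)$ identifies the tangent space with the space of all bilinear forms $Q$ on $W_0/\Rad$ satisfying $Q(y,x)=\eta Q(x,y)$.

Let $\rho_i'\in F_{\geq i}$ be the derivative of the $i$th basis vector in this direction, and let $(i,j)$ be free. Since $f(i)<j$, we have $\langle\rho_i,\rho_j'\rangle=0$. Since $f(j)-N<i$, we have $\omega(\rho_i',\sigma^m\rho_j)=0$ for $m<0$. So the derivative of $\mu_{ij}$ is
\[\langle\rho_i',\rho_j\rangle=\omega(\overline{\rho_i'},\bar\rho_j)=Q(\bar\rho_i,\bar\rho_j).\]
Suppose that a linear combination of these functionals, with coefficients $c_P$, is zero. Then the $N\times N$ matrix
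\[C=\sum_Pc_P\,(\bar\rho_i\otimes\bar\rho_j+\eta\,\bar\rho_j\otimes\bar\rho_i)\]
vanishes in $(\C^N/\Rad)^{\otimes2}$, where $(i,j)$ denotes a free position for $P$.

We first show that $C=0$. This is immediate in the Ising case. In the electrical case $C$ is symmetric, and $C_{ab}=0$ for $b\equiv a,a\pm1$, because the supports of $\bar\rho_i$ and $\bar\rho_j$ are separated by the indices $f(i)$ and $f(j)$. Also $C\in\Rad\otimes\,\C^N+\C^N\otimes\Rad$, so once the parities of $a$ and $b$ are fixed we can write $C_{ab}=\alpha_a+\alpha'_b$. For equal parities, $C_{aa}=0$ gives $C_{ab}=\alpha_a-\alpha_b$, which is symmetric only if it is zero. For opposite parities, $C_{a,a\pm1}=0$ forces $\alpha$ and $-\alpha'$ to be the same constant. So $C=0$.

Now give an entry $(a,b)$ the height $b-a \bmod N$, taken in $[0,N-1]$. For an ordered pair of disjoint sides, the tensor $\bar\rho_i\otimes\bar\rho_j$ has a unique nonzero entry of least height, namely $(f(i)-d,j)$. This entry determines the ordered pair. So these tensors are linearly independent, and every $c_P$ is zero. This proves Theorem \ref{thm:patch}. \qed

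\begin{Cor}\label{cor:alg}
Every point of $S_f$ has a type, which is $\geq f$. Each $S_{f,g}$ is a closed $T_f$-stable algebraic subset of $S_f$.
\end{Cor}

\begin{proof}
Some point of $X$ has type $f$. By Theorem \ref{thm:patch} and semicontinuity in \eqref{eq:h}, the first claim holds near the origin, and $S_{f,g}$ is analytic there. Contraction extends the first claim to all of $S_f$. The ideal of the germ of $S_{f,g}$ is stable under a circle with positive weights, so it is generated by weighted homogeneous polynomials. By contraction again, these cut out all of $S_{f,g}$.
\end{proof}

\section{Proof of Main Theorem}

Recall that a variety $V$ has \textbf{rational singularities} if $\OO_V\to R\nu_*\OO_{\tilde V}$ is an isomorphism for a resolution $\nu:\tilde V\to V$. This does not depend on the resolution, can be checked on analytic germs, and is unaffected by taking a product with a smooth variety. It implies that $V$ is normal and Cohen--Macaulay \cite[Section 5.1]{KM}.

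\begin{Thm}[Main Theorem]\label{thm:main}
In both cases, $X_g$ has pure dimension $c(g)$ and rational singularities, so it is normal and Cohen--Macaulay. The electroid variety $X_g$ is irreducible, and the orthitroid variety of $g$ is a connected component of the Ising $X_g$.
\end{Thm}

\begin{proof}
The first sentence follows from Theorem \ref{thm:patch} and Proposition \ref{prop:slices} below. These also show that the set $X_g^\circ$ of points of type $g$ is dense in $X_g$.

By normality, the connected components of $X_g$ are irreducible. The totally nonnegative cell is connected and has real dimension $c(g)$, so its Zariski closure is one of these components.

It remains to show that $X_g^\circ$ is irreducible in the electrical case. We use induction on $\nc(g)$. If $\nc(g)=0$, then $X_g^\circ$ is open in $X$. Otherwise let $i$ be a descent of $g$. The transvections $u_z(x)=x+z\,\omega(x,e_i)e_i$ give an action of the additive group on $X$. Their periodic lifts to $F$ preserve $F_{[a,b-1]}$ unless $a\equiv i+1$ or $b\equiv i$. So by Lemma \ref{lem:lift}(2), for $W\in X_g^\circ$ the point $u_zW$ has type $g$ or $g_+$.

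For $z\neq0$ the vector $u_z\rho_{i+1}$ starts at $i$ and lies in $F_{[i,g(i+1)-1]}$, so the type is $g_+$. Hence $(W,z)\mapsto u_zW$ is an injective morphism $X_g^\circ\times\C^\times\to X_{g_+}^\circ$. Both sides have pure dimension $c(g)+1$, and the target is irreducible by induction. Two components of the source would give disjoint dense constructible subsets of the target, so there is only one.
\end{proof}

We will compare $S_f$ with the slice whose shape has one tile fewer. For the rest of this section, let $i$ be a descent of $f$, so that $f=f_-$. No matching $\geq f$ has the chord $\{i,i+1\}$, since $h_{i,i+1}(f)=0$. We view $\gamma\in GL_2$ as a periodic matrix by placing it in the rows and columns $i+mN,\,i+1+mN$ of the identity matrix. Put
\[\gamma(z)=\begin{pmatrix}0&1\\1&z\end{pmatrix}.\]

\begin{Lem}\label{lem:peel}
The map $(M,z)\mapsto\gamma(z)M\gamma(z)^T$ is an isomorphism $S_{f_+}\times\C\to S_f$. It is equivariant if we identify $T_f$ with $T_{f_+}$ by $s_i$ and give $z$ the weight $\beta=y_{i+1}+y_{f(i)}$.
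\end{Lem}

\begin{proof}
For an affine permutation $w$, let $A_w$ be the space of periodic matrices that agree with $\dot w$ except at the positions $(k,j)$ with $w(k)<j$ and $w^{-1}(j)<k$. Thus $S_f=A_f\cap\M$.

If $w(i)>w(i+1)$, then $(M,z)\mapsto\gamma(z)M$ is an isomorphism $A_{ws_i}\times\C\to A_w$. Its inverse reads $z$ from the position $(i+1,w(i))$, subtracts $z$ times row $i$ from row $i+1$, and exchanges the two rows. Since $A_w^T=A_{w^{-1}}$, the same holds for columns.

Using rows for $w=f$ and columns for $w=fs_i$, we write each element of $A_f$ uniquely as $\gamma(z)M\gamma(z')^T$ with $M\in A_{f_+}$. By uniqueness, it is fixed by $*$ exactly when $z=z'$ and $M^*=M$. Equivariance is the identity
\[\operatorname{diag}(t_i,t_{i+1})\,\gamma(z)=\gamma(zt_{i+1}/t_i)\operatorname{diag}(t_{i+1},t_i).\qedhere\]
\end{proof}

Let $Y=S_{f_+}\times\PP^1$, with projection $\pi$ to $S_{f_+}$. We regard $S_f$ as the open set $z\neq\infty$, and we give $(M,\infty)$ the type of $M$. Equivalently, the type of a point of $Y$ is that of $\gamma M\gamma^T$, where the second row of $\gamma\in GL_2$ represents the point $(1:z)$ of $\PP^1$. Let $Y_g$ be the set of points of type $\leq g$, and let $o=(\dot f_+,\infty)$.

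\begin{Lem}\label{lem:fibers}
(1) If $M\in S_{f_+}$ has type $k$, then exactly one point of $\pi^{-1}(M)$ has type $k_-$, and all the others have type $k_+$.

(2) Near $o$, the set $Y_g$ is analytically the product of $S_{f_+,g}$ with a disc having coordinate $1/z$.

(3) The set $Y_g$ is Zariski closed in $Y$.
\end{Lem}

\begin{proof}
(1) Unless $a\equiv i+1$ or $b\equiv i$, we have $K_{ab}(\gamma M\gamma^T)=K_{ab}(M)\gamma^{-1}$. So only the types $k_\pm$ occur, by Lemma \ref{lem:lift}(2).

Let $b=\min(k(i),k(i+1))$. This number is the same for $k_+$ and $k_-$, and $b\not\equiv i$. Since $h_{i,b}(k)-h_{i+2,b}(k)=1$, the projection of $K_{ib}(M)$ to the coordinates $i,i+1$ is a line $\lambda\subseteq\C^2$. The type is $k_-$ exactly when $h_{i+1,b}=h_{i,b}$, that is, when this line is spanned by $(0,1)$. For $\gamma M\gamma^T$ the line is $\lambda\gamma^{-1}$. So $\gamma M\gamma^T$ has type $k_-$ exactly when the second row of $\gamma$ spans $\lambda$.

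(2) Put $s=1/z$ and $\gamma_s=\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$. Let $p$ be the map of Lemma \ref{lem:retract} for $f_+$. The map $(M,s)\mapsto(p(\gamma_sM\gamma_s^T),s)$ has invertible derivative at $o$, and its first component preserves types.

(3) We have $Y_g=S_{f,g}\cup(S_{f_+,g}\times\{\infty\})$. The closure of $S_{f,g}$ meets $z=\infty$ in a torus-stable set. By (2) this set lies in $S_{f_+,g}$ near the origin, and so by contraction it does so everywhere.
\end{proof}

\begin{Prop}\label{prop:slices}
For all $f\leq g$, the variety $S_{f,g}$ is irreducible of dimension $c(g)-c(f)$, its general point has type $g$, and it has rational singularities.
\end{Prop}

\begin{proof}
We use induction on $\nc(f)$. If $\nc(f)=0$, then $g=f$ and the slice is a point. Otherwise choose a descent $i$ of $f$, as above. If $g=g_+$, then Lemmas \ref{lem:lift} and \ref{lem:fibers}(1) give $S_{f,g}=S_{f_+,g}\times\C$, and we are done.

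So suppose that $g=g_-$, and put $Z=S_{f_+,g_+}$. By induction, $Z$ is irreducible of dimension $c(g)-c(f)$ and has rational singularities. The same two lemmas show that $\pi$ restricts to a proper surjection $Y_g\to Z$. Its fiber over a point of type $k$ is all of $\PP^1$ if $k_+\leq g$, and is a single point otherwise. Over a general point of $Z$, which has type $g_+$, the fiber is a single point of type $g$ with $z\neq\infty$.

We first show that $Y_g$ is irreducible. Some component $Y'$ maps onto $Z$, and it contains every one-point fiber. Hence $Y_g=Y'\cup(D\times\PP^1)$, where $D$ is the closed torus-stable set over which the fiber is $\PP^1$. Any other component of $Y_g$ is therefore a component of $D\times\PP^1$. It contains $o$, by contraction, and it has no point of type $g$. But points of type $g$ are dense in $Y_g$ near $o$, by Lemma \ref{lem:fibers}(2) and induction. This is a contradiction.

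So $Y_g$ is irreducible, and $\pi:Y_g\to Z$ is birational because it is generically bijective. Since $S_{f,g}$ is a nonempty open subset of $Y_g$, it only remains to show that $Y_g$ has rational singularities.

As $Z$ is normal, $\pi_*\OO_{Y_g}=\OO_Z$. The fibers have dimension at most one, so $R^j\pi_*$ vanishes on coherent sheaves for $j\geq2$. It follows that $R^1\pi_*\OO_{Y_g}$ is a quotient of $R^1\pi_*\OO_{Z\times\PP^1}=0$. Thus $R\pi_*\OO_{Y_g}=\OO_Z$.

Let $\nu:\tilde Y\to Y_g$ be a resolution, and let $\mathcal C$ be the cone of $\OO_{Y_g}\to R\nu_*\OO_{\tilde Y}$. Since $\pi\nu$ is a resolution of $Z$, which has rational singularities, we get $R\pi_*\mathcal C=0$.

The support $\Sigma$ of $\mathcal C$ is the locus where $Y_g$ fails to have rational singularities, so it is closed and torus-stable. It does not contain $o$, by Lemma \ref{lem:fibers}(2) and induction. By contraction, it has no point with $z=\infty$. So $\Sigma\to Z$ is both proper and affine, and hence finite. This gives
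\[\pi_*\mathcal H^j(\mathcal C)=R^j\pi_*\mathcal C=0\]
for all $j$. Pushforward along a finite map is faithful, so $\mathcal C=0$.
\end{proof}

\section{Smooth Points and Multiplicities}

\subsection{Tangent Spaces}

An arc contains a cyclically consecutive subset of the four endpoints of a pair $P$. Going through the possible subsets gives
\begin{equation}\label{eq:drop}
h_{ab}(f)-h_{ab}(f^P)=\begin{cases}1&\text{if one chord of $P$ is inside $[a,b]$ and the other is outside,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{Thm}\label{thm:tangent}
The Zariski tangent space of $X_g$ at a point of type $f$ has dimension $t(f,g)$. The point is smooth if and only if $t(f,g)=c(g)$.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:patch}, it is enough to show that the tangent space of $S_{f,g}$ at the origin is spanned by the $x_P$-axes with $f^P\leq g$.

Let $(i,j)$ be a free position for $P$, and take a point of the $x_P$-axis with $x_P\neq0$. Its row $i$ is $e_{f(i)}+x_Pe_j$, and its earlier row $f^{-1}(j)$ is $e_j$. Subtracting $x_P^{-1}$ times the former from the latter gives $-x_P^{-1}e_{f(i)}$. Do this in each glide copy of the block. The last nonzero entries of the rows are now at the positions $(k,f^P(k))$, so the point has type $f^P$. Hence the axis lies in $S_{f,g}$ when $f^P\leq g$.

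Now suppose $f^P\not\leq g$. By \eqref{eq:drop}, some arc $[a,b]$ separates the two chords of $P$ and has $h_{ab}(g)=h_{ab}(f)$. The space $K_{ab}(M)$ is the kernel of the submatrix of $M$ with rows $\geq a$ and columns $>b$. At $M=\dot f$, this submatrix is zero in the finite sets of rows and columns
\[I=\{k\geq a\mid f(k)\leq b\},\qquad J=\{l>b\mid f^{-1}(l)<a\},\]
and the complementary block is invertible.

For $M$ near $\dot f$, take the Schur complement of that block. It is a holomorphic $I\times J$ matrix whose entries are $M_{kl}$ plus terms of order at least two, and its rank is $|I|-\dim K_{ab}(M)$. Since $|I|=h_{ab}(g)$, it vanishes on $S_{f,g}$. One of the positions in $I\times J$ carries the coordinate $x_P$, so $x_P$ vanishes on the tangent space.
\end{proof}

\subsection{Multiplicity Theorem}

Fix a shape of $f$. If the tile $r$ belongs to the pair $P$, let $\beta_r$ be the weight of the $x_P$-axis. The next formula takes the place of the AJS/Billey formula \cite{AJS,Bil} in the argument of \cite{Flu}.

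\begin{Prop}\label{prop:class}
In $H^*_{T_f}(S_f)$ we have
\[[S_{f,g}]=\sum_R\ \prod_{r\text{ a cross of }R}\beta_r,\]
where $R$ runs over the M\"obius pipe dreams for $g$ in the shape of $f$.
\end{Prop}

\begin{proof}
This is clear if $\nc(f)=0$. Otherwise let $i$ be the first letter, whose weight is the $\beta$ of Lemma \ref{lem:peel}. The identification of $T_f$ with $T_{f_+}$ preserves the weights of the other tiles. By the recursion in Section \ref{sec:pipes}, we need to show that
\[[S_{f,g}]=\begin{cases}[S_{f_+,g}]+\beta\,[S_{f_+,g_+}]&\text{if $i$ is a descent of $g$,}\\ [S_{f_+,g}]&\text{otherwise.}\end{cases}\]
If $f\not\leq g$, then every term is zero by Lemma \ref{lem:lift}. If $f\leq g=g_+$, then $S_{f,g}=S_{f_+,g}\times\C$.

Suppose $f\leq g=g_-$. The class $[Y_g]$ restricts to $[S_{f,g}]$ at $z=0$. It restricts to $[S_{f_+,g}]$ at $z=\infty$, since by Lemma \ref{lem:fibers}(2) that intersection has multiplicity one. Localization on $\PP^1$ gives
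\[\pi_*[Y_g]=\frac{[S_{f,g}]-[S_{f_+,g}]}{\beta}.\]
The left side is $[S_{f_+,g_+}]$, because $Y_g\to S_{f_+,g_+}$ is birational.
\end{proof}

\begin{Thm}\label{thm:mult}
Suppose that no chord of $f$ has entire chords on both sides of it. Then the multiplicity of $X_g$ at a point of type $f$ is the number of M\"obius pipe dreams for $g$ in the shape of $f$. The point is smooth exactly when this number is one.
\end{Thm}

\begin{proof}
Send $y_i$ to $1$ if some chord lies outside $[i,f(i)]$, to $-1$ if some chord lies strictly inside it, and to $0$ otherwise. By hypothesis this is well defined. It respects $y_{f(i)}=-y_i$, so it defines a circle in $T_f$. Every coordinate of $S_f$ has weight $2$ for this circle, so $S_{f,g}$ is a cone.

Let $\hbar$ generate the equivariant cohomology of a point for this circle. The class of the cone is its degree times $(2\hbar)^{\nc(g)}$, and each term in Proposition \ref{prop:class} becomes $(2\hbar)^{\nc(g)}$. The degree of a cone is its multiplicity at the vertex, and it is one exactly for a linear space. Now apply Theorem \ref{thm:patch}.
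\end{proof}

\begin{Cor}
Let $\Gamma$ be a reduced circular planar graph with medial matching $g$. The Zariski closure of the set of response matrices of $\Gamma$ is a normal Cohen--Macaulay cone. Its degree is the number of M\"obius pipe dreams for $g$ in the shape of $f_0$.
\end{Cor}

\begin{proof}
These response matrices form the cell of type $g$ \cite{Lam}. Their closure is therefore the intersection of $X_g$ with the chart of Example \ref{exa:response}. This is a cone whose vertex has type $f_0$.
\end{proof}

\begin{Exa}
The first matching in Example \ref{exa:pipes} gives the quadric $\Lambda_{12}\Lambda_{34}=\Lambda_{13}\Lambda_{24}$. The second comes from the star with four legs. It gives the variety $\Lambda_{12}\Lambda_{34}=\Lambda_{13}\Lambda_{24}=\Lambda_{14}\Lambda_{23}$, of degree four.
\end{Exa}

\emph{Remark}: The hypothesis of Theorem \ref{thm:mult} cannot be dropped. The matching $f=\{16,25,34\}$ has sorting word $(2,1,2)$, in which $g=\{14,26,35\}$ has two pipe dreams, although $t(f,g)=c(g)=2$. At such points Theorem \ref{thm:tangent} still decides smoothness, but we give no multiplicity formula.

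\section{Atomic Matchings}

Call $g$ \textbf{smooth} if $t(f,g)=c(g)$ for all $f\leq g$, and \textbf{singular} otherwise. The electroid and orthitroid varieties of $g$ contain points of every type $f\leq g$. So each of them is smooth exactly when $g$ is. Adapting a term from \cite{Flu}, we call a singular matching \textbf{atomic} if deleting any one chord makes it smooth.

\begin{Thm}\label{thm:atomic}
A matching is smooth if and only if its crossing graph has no induced cycle of length at least four and no induced $K_4$ minus an edge. Thus the atomic matchings are those whose crossing graph is one of these graphs.
\end{Thm}

\begin{proof}
There are three things to show: (1) singularity passes from a subdiagram to the whole diagram, (2) the listed graphs give singular matchings, and (3) a matching that avoids them is smooth.

(1) We use fixed loci, as in \cite{BiBr,Flu}. Let $g'$ be obtained from $g$ by deleting a chord $\alpha$, and suppose that $S_{f',g'}$ is singular at the origin. For matchings $k'$ on the remaining points, the numbers $h_{ab}$ show that $k'\cup\alpha\leq g$ exactly when $k'\leq g'$. In particular $f:=f'\cup\alpha\leq g$.

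Take the circle in $T_f$ with $t_i=1$ for all $i$ off the chord $\alpha$. Its fixed locus in $S_f$ is given by $x_P=0$ for $\alpha\in P$. It consists of the direct sums of a matrix in $S_{f'}$ with the permutation matrix of $\alpha$. If the first summand has type $k'$, then the sum has type $k'\cup\alpha$. So the fixed locus in $S_{f,g}$ is $S_{f',g'}$. The fixed locus of a torus on a smooth variety is smooth \cite{Ive}, so $S_{f,g}$ is singular at the origin.

(2) Smoothness is unchanged by rotating the diagram. If the graph is $K_4$ minus an edge, then $g$ has a sorting word of length one. After a rotation, $g=\{15,27,36,48\}$.

Suppose instead that the graph is a cycle of length $n\geq4$. The other chords that do not cross a given chord form a connected graph, so they all lie on one side of it. Hence every chord has the form $\{i,i+3\}$. If $\{i,i+3\}$ and $\{i+1,i+4\}$ were both chords, then the chord through $i+2$ would form a triangle with them. So, after a rotation, the chords are the $\{2k-1,2k+2\}$.

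In both cases, an arc with at most $n$ points that contains $r\geq1$ chords of $g$ contains at least $r+1$ chords of $f_0$. By \eqref{eq:drop}, we have $f_0\leq f_0^P\leq g$ for every $P$. So $t(f_0,g)=\binom n2>c(g)$.

(3) Since $t(f,g)\geq c(g)$ by Theorem \ref{thm:tangent}, it is enough to prove $t(f,g)\leq c(g)$. We do this by induction on the number of chords, allowing a single chord. It is clear if the crossing graph is complete.

The graphs avoiding our list are the block graphs, that is, those whose $2$-connected components are complete \cite{BM}. So if the graph is not complete, then removing at most one chord disconnects it. A diagram with disconnected crossing graph has a proper nonempty arc that is a union of chords. We obtain a cut that is crossed by $\kappa\leq1$ chords of $g$ and has an entire chord of $g$ in each of its arcs.

By parity, every $f\leq g$ also crosses this cut exactly $\kappa$ times. Let $f_1$ be obtained from $f$ by deleting the chords inside the second arc, and $f_2$ by deleting those inside the first. Thus $f_1$ is a matching of the first arc together with $\kappa$ extra points, and $c(f)=c(f_1)+c(f_2)$. Every cut of these points has an arc that is a subarc of the first arc, so $f\leq g$ implies $f_1\leq g_1$. Likewise $f_2\leq g_2$.

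If $P$ has one chord inside each arc, then $f^P$ crosses the cut $\kappa+2$ times, so $f^P\not\leq g$. Every other $P$ is a pair of chords of some $f_m$, and then $f^P\leq g$ implies $(f_m)^P\leq g_m$. The diagrams $g_1$ and $g_2$ are proper subdiagrams of $g$, so by induction
\[t(f,g)\leq t(f_1,g_1)+t(f_2,g_2)\leq c(g_1)+c(g_2)=c(g).\qedhere\]
\end{proof}

\end{document}
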